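\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{dsfont,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tens}{Tens}
\newcommand{\YD}{\operatorname{YD}_{\mathrm{brc}}}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\un}{{\mathds 1}}

\begin{document}

\title[Yetter--Drinfeld algebras and matrix realizations]
{Duality for Yetter--Drinfeld algebras via matrix realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Neshveyev and Yamashita that identifies braided-commutative Yetter--Drinfeld C$^*$-algebras over a reduced compact quantum group $G$ with generating unitary tensor functors on $\Rep G$. Tensoring with the regular representation turns the morphisms of the target category into matrices of operators, and their entries generate the required algebra. This algebra has a universal property, which produces the action of $\hat G$ when applied to the functors of left tensoring. The duality between actions and module categories is not assumed.
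\end{abstract}

\maketitle

\section*{Introduction}

Actions of a compact quantum group $G$ can be studied through its representation category. The first results of this kind, due to Wassermann~\cite{Was} and Landstad~\cite{Lan} for groups and to Bichon, De Rijdt and Vaes~\cite{BDV} for quantum groups, match unitary fiber functors with ergodic actions of full (quantum) multiplicity. Arbitrary actions on unital C$^*$-algebras were later shown to correspond to $(\Rep G)$-module categories with a generating object~\cite{DY,Nes}. Building on this, Neshveyev and Yamashita~\cite{NY} proved that generating unitary tensor functors from $\Rep G$ to C$^*$-tensor categories correspond to braided-commutative Yetter--Drinfeld $G$-C$^*$-algebras. The aim of this note is to give a simpler proof of their theorem.

The argument in~\cite{NY} starts from the duality for actions, in which a product, an involution and a C$^*$-norm are constructed on the space $\bigoplus_s\bar H_s\otimes\CC(\un,U_s)$. An action of $\C[G]$ on this space is then defined by a formula involving conjugate representations, and its properties are verified one at a time. The opposite construction goes through tensor products of equivariant Hilbert bimodules, and two further computations show that the constructions are mutually inverse. The extensions beyond the braided-commutative case, by Freslon, Taipe and Wang~\cite[Appendix~B]{FTW} and by Hataishi and Yamashita~\cite{HY}, rest on the same kind of reconstruction of the algebra. An algebraic counterpart, based on adjoint functors, is due to Brugui\`eres and Natale~\cite{BN}; it concerns rigid categories with finite dimensional morphism spaces and involves no involutions or norms.

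Our proof consists of two observations about \emph{realizations}, that is, ways of writing the morphisms $U\to V$ of a category as $\dim V\times\dim U$ matrices over a C$^*$-algebra. The first is that a faithful realization always exists: if $Z$ is the regular representation, then by Fell's absorption principle $T\otimes\iota_Z$ is such a matrix. The algebra thus appears as an algebra of operators, and there is no product, involution or norm to construct. The second is that every realization comes from a homomorphism defined on the span of the entries. Since $T\mapsto\iota_W\otimes T$ is a realization, this yields the action of $\hat G$. Its axioms are the axioms of a tensor category read entry by entry, and it induces the given tensor product by its very definition. The conjugate equations are used once, in Lemma~\ref{lgen}, and the Woronowicz characters do not appear. We take for granted only Peter--Weyl theory and the density of the regular subalgebra.

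Several ingredients are borrowed. The category of equivariant matrices, the formula for its tensor product and the reduction to strict categories are from~\cite{NY}. Lemma~\ref{lcont} is a version of \cite[Propositions~4.4 and~4.5]{DY}, and we apply it to the dual action as in \cite[Proposition~1.3]{NY}. The absorption principle goes back to Fell~\cite{Fel}; families of isometries and absorbing objects are familiar from the duality theory for symmetric categories~\cite{DR,Mug}. Defining structure maps by a universal property is standard in algebraic Tannaka theory, see \cite[Chapter~9]{Maj}. The closest relative of Proposition~\ref{puniv} is the description of equivariant maps by Habbestad, Hataishi and Neshveyev \cite[Section~4]{HHN}; here no action is given on the target. Everything we need from these sources is proved below.

\section{Preliminaries}

This section fixes the notation, which is essentially that of~\cite{NT,NY}. All C$^*$-algebras and their homomorphisms are unital, and their tensor products are minimal. Unit objects of tensor categories may be nonsimple.

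\subsection{Compact quantum groups}\label{scqg}

Throughout, $G$ is a reduced compact quantum group, so its Haar state $h$ is faithful. Then $h\otimes\iota$ is faithful on $C(G)\otimes A$ for every C$^*$-algebra~$A$, and the coproduct $\Delta$ is injective. We write $\C[G]$ for the Hopf $*$-algebra of matrix coefficients and $S$ for its antipode.

The finite dimensional unitary representations $U=\sum_{i,j}e_{ij}\otimes u_{ij}\in B(H_U)\otimes\C[G]$, with $U\otimes V=U_{13}V_{23}$, form a C$^*$-tensor category $\Rep G$, which we treat as strict. Here $e_{ij}$ are the matrix units for an orthonormal basis $\{\xi_i\}_i$, and $S(u_{ij})=u_{ji}^*$. The word \emph{intertwiner} is reserved for morphisms in $\Rep G$. We use the following facts, see~\cite[Chapters~1 and~2]{NT}. Every representation is a direct sum of irreducible ones. The matrix coefficients of representatives $U_s$ of the irreducible classes form a basis of $\C[G]$. For every $U$ there are a representation $\bar U$ and intertwiners $R\colon\un\to\bar U\otimes U$ and $\bar R\colon\un\to U\otimes\bar U$ with $(\iota_U\otimes R^*)(\bar R\otimes\iota_U)=\iota_U$.

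The \emph{regular representation} $Z$ is the space $\C[G]$ with the scalar product $(x,y)=h(y^*x)$ and the right comodule structure $\Delta$. It is the directed union of its finite dimensional subcomodules, which are objects of $\Rep G$ by invariance of $h$. Left multiplication by $U$,
$$
H_U\otimes\C[G]\to H_U\otimes\C[G],\qquad \xi_j\otimes x\mapsto\sum_i\xi_i\otimes u_{ij}x,
$$
is unitary. Since $\Delta(u_{ij}x)=\sum_ku_{ik}x_{(1)}\otimes u_{kj}x_{(2)}$, it is a comodule isomorphism of $U\otimes Z$ onto the direct sum of $\dim U$ copies of $Z$. This is Fell's absorption principle. It shows that for $\xi\in H_U$ the map
$$
\sigma_\xi\colon Z\to U\otimes Z,\qquad\sigma_\xi(x)=U^*(\xi\otimes x),
$$
and its adjoint are bounded comodule maps. For $\xi,\zeta\in H_U$, $\eta\in H_W$ and an intertwiner $t\colon U\to V$ we have
\begin{equation}\label{efell}
\sigma_\zeta^*\sigma_\xi=(\xi,\zeta)\iota,\quad
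\sum_i\sigma_{\xi_i}\sigma_{\xi_i}^*=\iota,\quad
(t\otimes\iota)\sigma_\xi=\sigma_{t\xi},\quad
\sigma_{\xi\otimes\eta}=(\iota_U\otimes\sigma_\eta)\sigma_\xi,
\end{equation}
the last identity because $(U\otimes W)^*=W_{23}^*U_{13}^*$.

\subsection{\texorpdfstring{$G$}{G}-algebras and equivariant matrices}

We call the elements $T\in B(H_U,H_V)\otimes A$ \emph{matrices} over the algebra $A$, and \emph{columns} if $U=\un$. A scalar matrix $t$ is identified with $t\otimes1$. We write $T\otimes\iota_W$ for the matrix $T_{13}\in B(H_U,H_V)\otimes B(H_W)\otimes A$. Note that for columns $X=(x_i)_i$ and $Y=(y_j)_j$ we have
\begin{equation}\label{eprod}
(X\otimes\iota)Y=(x_iy_j)_{i,j}.
\end{equation}

A $G$-C$^*$-algebra is a C$^*$-algebra $B$ with an injective $*$-homomorphism $\alpha\colon B\to C(G)\otimes B$ such that $(\Delta\otimes\iota)\alpha=(\iota\otimes\alpha)\alpha$ and $(C(G)\otimes1)\alpha(B)$ spans a dense subspace of $C(G)\otimes B$. The regular subalgebra $\B=\alpha^{-1}(\C[G]\otimes_{\mathrm{alg}}B)$ is dense in $B$~\cite{Pod}, and it contains the fixed point C$^*$-algebra $B^G$. For $a\in\B$ we write $\alpha(a)=a_{(1)}\otimes a_{(2)}$.

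The \emph{equivariant matrices}
$$
\CC_B(U,V)=\{T\in B(H_U,H_V)\otimes B\mid(\iota\otimes\alpha)(T)=V_{12}T_{13}U_{12}^*\}
$$
are the morphisms of a C$^*$-category $\CC_B$ with the same objects as $\Rep G$. It contains the intertwiners and is stable under $T\mapsto T\otimes\iota_W$. The entries of equivariant matrices lie in $\B$. A column $(x_i)_i$ belongs to $\CC_B(\un,U)$ if and only if $\alpha(x_i)=\sum_ju_{ij}\otimes x_j$, and taking entries gives a linear isomorphism
\begin{equation}\label{epw}
\bigoplus_s\bar H_{U_s}\otimes\CC_B(\un,U_s)\cong\B,\qquad\bar\xi_i\otimes X\mapsto x_i.
\end{equation}
Indeed, if $\alpha(a)=\sum_{s,i,j}u^s_{ij}\otimes a^s_{ij}$, then the columns $(a^s_{ij})_j$ are equivariant by coassociativity, $a=\sum_{s,i}a^s_{ii}$ by injectivity of $\alpha$, and $a\mapsto\sum_{s,i}\bar\xi_i\otimes(a^s_{ij})_j$ is the inverse map.

\begin{lemma}\label{lcont}
Let $\varphi\colon\B\to A$ be a $*$-homomorphism into a C$^*$-algebra. Suppose that $\gamma\varphi=(\iota\otimes\varphi)\alpha$ for some injective $*$-homomorphism $\gamma\colon A\to C(G)\otimes A$. Then $\varphi$ extends continuously to $B$. The extension is injective if $\varphi$ is injective on $B^G$.
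\end{lemma}

\begin{proof}
For a faithful positive map $E$ on a C$^*$-algebra and $y\ge0$ we have
$$
\|y\|=\lim_n\|E(y^n)\|^{1/n},
$$
because for $0<c<\|y\|$ functional calculus gives a nonzero $z\ge0$ with $y^n\ge c^nz$ for all $n$. The maps $E=(h\otimes\iota)\alpha$ and $E'=(h\otimes\iota)\gamma$ are faithful, and $E'\varphi=\varphi E$ on $\B$. Hence for $a\in\B$
$$
\|\varphi(a)\|^2=\lim_n\|\varphi(E((a^*a)^n))\|^{1/n},\qquad\|a\|^2=\lim_n\|E((a^*a)^n)\|^{1/n}.
$$
But $E$ takes values in the C$^*$-algebra $B^G$, where $\varphi$ is contractive, and isometric if injective.
\end{proof}

\subsection{Yetter--Drinfeld algebras}\label{syd}

A continuous right action $\beta\colon B\to\mathcal M(B\otimes c_0(\hat G))$ of the discrete dual amounts, through $x\rhd a=(\iota\otimes x)\beta(a)$, to a unital left $\C[G]$-module structure on $B$ for which all the maps
\begin{equation}\label{ebeta}
\beta_W\colon B\to B(H_W)\otimes B,\qquad\beta_W(a)=\sum_{i,j}e_{ij}\otimes(w_{ij}\rhd a),
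\end{equation}
are unital $*$-homomorphisms. Indeed, the $\beta_{U_s}$ are the components of $\beta$, the module axioms express its coassociativity and injectivity, and the density condition is automatic, since $\sum_j\beta_W(S(w_{jk})\rhd a)e_{jl}=e_{kl}\otimes a$.

A $G$-C$^*$-algebra with such an action is a \emph{Yetter--Drinfeld algebra} if
\begin{equation}\label{eyd}
\alpha(x\rhd a)=x_{(1)}a_{(1)}S(x_{(3)})\otimes(x_{(2)}\rhd a_{(2)})\quad\text{for}\ \ x\in\C[G],\ a\in\B.
\end{equation}
In this case $\B$ is a submodule. The algebra is \emph{braided-commutative} if moreover
\begin{equation}\label{ebc}
ba=(b_{(1)}\rhd a)b_{(2)}\quad\text{for}\ \ a,b\in\B.
\end{equation}
In~\cite{NY} this condition is written as $ab=b_{(2)}(S^{-1}(b_{(1)})\rhd a)$. Either form follows by applying the other to its right hand side.

\section{Module categories and their realizations}

In this section we establish the two observations from the introduction. Only tensoring on the right is involved at this stage.

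\subsection{Realizations}

By a \emph{module category} we will mean a C$^*$-category $\D$ with the same objects as $\Rep G$, together with a $*$-functor $\Rep G\to\D$ which is the identity on objects and is suppressed in the notation, and with $*$-functors $T\mapsto T\otimes\iota_W$ on $\D$ which extend those on $\Rep G$ and satisfy
\begin{equation}\label{emod}
\begin{gathered}
T\otimes\iota_\un=T,\qquad(T\otimes\iota_W)\otimes\iota_{W'}=T\otimes\iota_{W\otimes W'},\\
(\iota_V\otimes t)(T\otimes\iota_W)=(T\otimes\iota_{W'})(\iota_U\otimes t)
\end{gathered}
\end{equation}
for $T\in\D(U,V)$ and intertwiners $t\colon W\to W'$. We do not ask $\D$ to be closed under subobjects. The categories $\CC_B$ are examples.

A \emph{realization} of $\D$ in a C$^*$-algebra $A$ is a family of linear maps $\Phi\colon\D(U,V)\to B(H_U,H_V)\otimes A$ such that
$$
\Phi(TT')=\Phi(T)\Phi(T'),\quad\Phi(T^*)=\Phi(T)^*,\quad\Phi(T\otimes\iota_W)=\Phi(T)\otimes\iota_W,\quad\Phi(t)=t
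$$
for all morphisms $T,T'$ (composable in the first identity) and all intertwiners $t$. By the \emph{entries} of $\Phi$ we mean the entries of all the matrices $\Phi(T)$.

\begin{lemma}\label{lgen}
Every $T\in\D(U,V)$ is a finite sum of morphisms $t(X\otimes\iota_U)$, where $X\in\D(\un,U_s)$ for some $s$ and $t$ is an intertwiner. A realization that is injective on $\End_\D(\un)$ is faithful.
\end{lemma}

\begin{proof}
Put $Y=(T\otimes\iota_{\bar U})\bar R\in\D(\un,V\otimes\bar U)$. By \eqref{emod} and the conjugate equation, $T=(\iota_V\otimes R^*)(Y\otimes\iota_U)$. Decomposing $V\otimes\bar U$ into irreducibles we get the first claim. If $\Phi(T)=0$, then $\Phi(Y^*Y)=0$, which gives the second.
\end{proof}

In particular, the span of the entries of $\Phi$ is already spanned by the entries of the columns~$\Phi(X)$.

\subsection{From realizations to homomorphisms}

The regular subalgebra has the following universal property.

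\begin{proposition}\label{puniv}
Let $B$ be a $G$-C$^*$-algebra. Every realization $\Phi$ of $\CC_B$ in a C$^*$-algebra $A$ has the form $\iota\otimes\varphi$ for a unique unital $*$-homomorphism $\varphi\colon\B\to A$.
\end{proposition}

\begin{proof}
By \eqref{epw} there is a unique linear map $\varphi$ such that $\Phi=\iota\otimes\varphi$ on the spaces $\CC_B(\un,U_s)$. Both $\Phi$ and $\iota\otimes\varphi$ commute with multiplication by intertwiners and with $T\mapsto T\otimes\iota_U$, so they agree everywhere by Lemma~\ref{lgen}. Evaluating them at $\iota_\un$, at the adjoints of columns, and at the columns \eqref{eprod}, we see that $\varphi$ is unital, $*$-preserving and multiplicative.
\end{proof}

\subsection{From module categories to \texorpdfstring{$G$}{G}-algebras}

We begin with a criterion for fullness, which will be used twice.

\begin{lemma}\label{lfull}
Let $\Psi$ be a realization of $\D$ by equivariant matrices over a $G$-C$^*$-algebra~$B$. Then the functor $\Psi\colon\D\to\CC_B$ is full if and only if its entries span a dense subspace of $B$.
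\end{lemma}

\begin{proof}
If $\Psi$ is full, its entries span $\B$ by \eqref{epw}. Conversely, suppose that their span is dense. By Lemma~\ref{lgen} applied to $\CC_B$, it is enough to show that $L=\Psi(\D(\un,U))$ equals $\CC_B(\un,U)$ for every~$U$. The space $L$ is closed, being a corner of the image of the C$^*$-algebra $\End_\D(\un\oplus U)$ under a $*$-homomorphism. The bounded operator
$$
P\colon H_U\otimes B\to H_U\otimes B,\qquad P(Y)=(\iota\otimes h\otimes\iota)\big(U_{12}^*(\iota\otimes\alpha)(Y)\big),
$$
is the identity on $\CC_B(\un,U)$. By assumption the columns $m\Psi(X)$, with $X\in\D(\un,V)$ and $m\in B(H_V,H_U)$, span a dense subspace of $H_U\otimes B$. For such a column we have
$$
P(m\Psi(X))=t\Psi(X),\quad\text{where}\quad t=(\iota\otimes h)\big(U^*(m\otimes1)V\big).
$$
By invariance of $h$ the operator $t$ is an intertwiner, so $t\Psi(X)=\Psi(tX)\in L$. Hence the image of $P$ is contained in $L$.
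\end{proof}

The next result is the reconstruction part of the duality theorem of~\cite{DY,Nes}, with a different proof.

\begin{theorem}\label{trec}
For every module category $\D$ there are a $G$-C$^*$-algebra $B$ and a realization of $\D$ in $B$ which is an isomorphism of $\D$ onto $\CC_B$.
\end{theorem}

\begin{proof}
Let us first give a meaning to $T\otimes\iota_Z$. As $K$ runs through the finite dimensional subcomodules of $Z$, the spaces $\D(\un,U\otimes K)$ with the inner products $X^*Y$ form an inductive system of Hilbert $\End_\D(\un)$-modules, with isometric connecting maps. Let $M_U$ be the completion of its limit. There are two kinds of operators $M_U\to M_V$. A morphism $T\in\D(U,V)$ gives an operator $T\otimes\iota_Z$, by composition with $T\otimes\iota_K$; this is consistent by \eqref{emod}. A bounded comodule map $\tau\colon U\otimes Z\to V\otimes Z$, having an adjoint of the same kind, restricts to an intertwiner $U\otimes K\to V\otimes K'$ for $K'$ large enough, and acts by composition with this restriction. The norms of these operators are at most $\|T\|$ and $\|\tau\|$. Both constructions are linear and respect products and adjoints, they agree on the maps $t\otimes\iota_Z$ for intertwiners $t$, and by \eqref{emod}
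\begin{equation}\label{ecomm}
((T\otimes\iota_W)\otimes\iota_Z)(\iota_U\otimes\sigma_\eta)=(\iota_V\otimes\sigma_\eta)(T\otimes\iota_Z)\quad\text{for}\ \ \eta\in H_W.
\end{equation}

Let $A$ be the C$^*$-algebra of adjointable operators on $M_\un$. For $T\in\D(U,V)$ define $\Phi(T)\in B(H_U,H_V)\otimes A$ by its matrix coefficients
$$
\Phi(T)_{\zeta,\xi}=\sigma_\zeta^*(T\otimes\iota_Z)\sigma_\xi,\qquad\xi\in H_U,\ \zeta\in H_V.
$$
Clearly $\Phi$ preserves adjoints. By the first three identities in \eqref{efell} it preserves products and fixes intertwiners. The last identity there, together with \eqref{ecomm}, gives
$$
\Phi(T\otimes\iota_W)_{\zeta\otimes\eta',\xi\otimes\eta}
=\sigma_\zeta^*(\iota_V\otimes\sigma_{\eta'}^*\sigma_\eta)(T\otimes\iota_Z)\sigma_\xi=(\eta,\eta')\Phi(T)_{\zeta,\xi}.
$$
Thus $\Phi$ is a realization. For $a\in\End_\D(\un)$, the operator $\Phi(a)=a\otimes\iota_Z$ acts as left multiplication by $a$ on the copy of $\End_\D(\un)$ in $M_\un$ corresponding to $K=\C1$. So $\Phi$ is faithful by Lemma~\ref{lgen}.

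Now put
$$
\Psi(T)=V_{12}\Phi(T)_{13}U_{12}^*.
$$
This is a faithful realization in $C(G)\otimes A$, and the injective coassociative homomorphism $\alpha=\Delta\otimes\iota$ satisfies $(\iota\otimes\alpha)(\Psi(T))=V_{12}\Psi(T)_{13}U_{12}^*$, where $C(G)\otimes A$ counts as one leg. Let $B$ be the closed span of the entries of $\Psi$. It is self-adjoint and contains $1$, and it is an algebra by Lemma~\ref{lgen} and \eqref{eprod}. The entries of a column $\Psi(X)=(x_i)_i$ satisfy
$$
\alpha(x_i)=\sum_ju_{ij}\otimes x_j,\qquad1\otimes x_j=\sum_i(u_{ij}^*\otimes1)\alpha(x_i),
$$
so $\alpha$ makes $B$ a $G$-C$^*$-algebra. By Lemma~\ref{lfull} the faithful functor $\Psi\colon\D\to\CC_B$ is full.
\end{proof}

\section{Tensor products and dual actions}

We now bring in tensoring on the left and prove the main theorem.

\subsection{The duality theorem}

Let $\YD(G)$ be the category of braided-commutative Yetter--Drinfeld $G$-C$^*$-algebras, the morphisms being the $*$-homomorphisms equivariant for both $G$ and~$\hat G$.

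An object of $\Tens(\Rep G)$ is a pair $(\CC,\E)$, in which $\CC$ is a C$^*$-tensor category closed under subobjects and $\E\colon\Rep G\to\CC$ is a unitary tensor functor that is \emph{generating}: each object of $\CC$ is isomorphic to a subobject of some $\E(U)$. A morphism $(\CC,\E)\to(\CC',\E')$ is represented by a unitary tensor functor $\F\colon\CC\to\CC'$ and a natural unitary monoidal isomorphism $\eta\colon\F\E\to\E'$. Two pairs $(\F,\eta)$ represent the same morphism if they define the same maps
\begin{equation}\label{emor}
\CC(\E(U),\E(V))\to\CC'(\E'(U),\E'(V)),\qquad T\mapsto\eta_V\F(T)\eta_U^*.
\end{equation}

\begin{theorem}[{\cite[Theorem~2.1]{NY}}]\label{tmain}
For every reduced compact quantum group $G$, the categories $\YD(G)$ and $\Tens(\Rep G)$ are equivalent. The homomorphism corresponding to a morphism $[(\F,\eta)]$ is injective exactly when $\F$ is faithful, and surjective exactly when $\F$ is full.
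\end{theorem}

It is convenient to work with a strict model of $\Tens(\Rep G)$. An object of $\Tens_0$ is a strict C$^*$-tensor category with the same objects as $\Rep G$, not necessarily closed under subobjects, together with a strict unitary tensor functor from $\Rep G$ which is the identity on objects. Morphisms in $\Tens_0$ are the strict unitary tensor functors commuting with the functors from $\Rep G$. Every object of $\Tens_0$ is in particular a module category.

A pair $(\CC,\E)$ defines an object $\CC_\E$ of $\Tens_0$, with morphism spaces $\CC(\E(U),\E(V))$ and the tensor product $\E_2(T\otimes T')\E_2^*$ of morphisms, where $\E_2$ is the tensor structure of $\E$. Together with \eqref{emor} this gives a functor $\Tens(\Rep G)\to\Tens_0$, which is an equivalence. Indeed, it is faithful by definition, and any object of $\Tens_0$ is obtained from its own completion with respect to subobjects. Since $\E$ is generating, it induces a unitary monoidal equivalence of the completion of $\CC_\E$ with $\CC$. A morphism $\CC_\E\to\CC'_{\E'}$ extends to the completions, and transporting it along these equivalences we get a pair $(\F,\eta)$ that induces it. This proves fullness. Note also that $\F$ is faithful, or full, if and only if the functor \eqref{emor} is, because each morphism space in $\CC$ is a corner of some $\CC(\E(U),\E(V))$.

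It therefore suffices to prove Theorem~\ref{tmain} with $\Tens_0$ in place of $\Tens(\Rep G)$.

\subsection{From dual actions to tensor products}

Fix a $G$-C$^*$-algebra $B$. By a \emph{tensor product} on $\CC_B$ we mean a structure of an object of $\Tens_0$ whose underlying module category is~$\CC_B$.

Consider any bilinear map $\rhd\colon\C[G]\times\B\to\B$, and define $\beta_W$ on $\B$ by \eqref{ebeta}. For a matrix $T\in B(H_U,H_V)\otimes\B$ put
$$
W\rhd T=\sum_{i,j}e_{ij}\otimes(w_{ij}\rhd T)\in B(H_{W\otimes U},H_{W\otimes V})\otimes\B,
$$
where $w_{ij}$ acts on each entry of $T$. Up to the order of the legs, this is $(\iota\otimes\beta_W)(T)$. Obviously
\begin{equation}\label{emid}
W\rhd(T\otimes\iota_{W'})=(W\rhd T)\otimes\iota_{W'}.
\end{equation}

\begin{lemma}\label{ldict}
With $T\colon U\to V$ and $T'\colon U'\to V'$ running through the morphisms of $\CC_B$, and $W,W'$ through the representations, the following hold.
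\begin{enumerate}
\item[(i)] The map $\rhd$ is a unital module structure if and only if $\un\rhd T=T$ and $(W\otimes W')\rhd T=W\rhd(W'\rhd T)$.
\item[(ii)] Condition \eqref{eyd} holds if and only if $W\rhd T\in\CC_B(W\otimes U,W\otimes V)$.
\item[(iii)] A unital module structure satisfies \eqref{ebc} if and only if
\begin{equation}\label{eint}
(T\otimes\iota_{V'})(U\rhd T')=(V\rhd T')(T\otimes\iota_{U'}).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We compare entries, keeping in mind that the entries of morphisms span $\B$. Part (i) is then immediate. In (ii), equivariance of $W\rhd T$ means that
$$
\alpha(w_{ij}\rhd T_{kl})=\sum_{p,q,m,n}w_{ip}\,v_{km}u_{ln}^*\,w_{jq}^*\otimes(w_{pq}\rhd T_{mn}).
$$
As $\alpha(T_{kl})=\sum_{m,n}v_{km}u_{ln}^*\otimes T_{mn}$, this is \eqref{eyd} for $x=w_{ij}$ and $a=T_{kl}$.

In (iii), for a fixed $T$, identity \eqref{eint} for all $T'$ means that
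\begin{equation}\label{enat}
T\beta_U(a)=\beta_V(a)T\quad\text{for all}\ \ a\in\B.
\end{equation}
For a column $T=(x_i)_i$ this reads $x_ia=\sum_j(v_{ij}\rhd a)x_j$, which is \eqref{ebc} for $b=x_i$. So \eqref{ebc} is equivalent to \eqref{enat} for columns. Now, \eqref{enat} holds for intertwiners by \eqref{ebeta}, it is preserved under sums and products, and it passes from $T$ to $T\otimes\iota_W$, since $\beta_{U\otimes W}(a)=U\rhd\beta_W(a)$. By Lemma~\ref{lgen}, if it holds for columns, then it holds for all morphisms.
\end{proof}

\begin{proposition}\label{pforward}
If $B$ is a braided-commutative Yetter--Drinfeld algebra, then $\CC_B$ has a unique tensor product such that $\iota_W\otimes T=W\rhd T$.
\end{proposition}

\begin{proof}
Since $\beta_W$ is a unital $*$-homomorphism, Lemma~\ref{ldict}(ii) shows that $T\mapsto W\rhd T$ is a $*$-functor on $\CC_B$, sending an intertwiner $t$ to $\iota_W\otimes t$. We have to define $T\otimes T'$ as the common value of the two sides of \eqref{eint}, and their equality makes this a $*$-bifunctor. It is enough to check strict associativity when two of the three morphisms are identities. The three cases, as well as the unit axioms, are \eqref{emod}, \eqref{emid} and Lemma~\ref{ldict}(i).
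\end{proof}

\subsection{From tensor products to dual actions}

The converse is a consequence of the universal property.

\begin{proposition}\label{pback}
For any $G$-C$^*$-algebra $B$, every tensor product on $\CC_B$ arises as in Proposition~\ref{pforward} from an action of $\hat G$ making $B$ a braided-commutative Yetter--Drinfeld algebra.
\end{proposition}

\begin{proof}
Fix $W$, and for $T\in\CC_B(U,V)$ regard $\iota_W\otimes T$ as an element of $B(H_U,H_V)\otimes A$, where $A=B(H_W)\otimes B$. The map $T\mapsto\iota_W\otimes T$ is a $*$-functor, it is the usual one on intertwiners, and it commutes with tensoring on the right. In other words, it is a realization of $\CC_B$ in $A$. By Proposition~\ref{puniv} it is obtained by applying to each entry a unital $*$-homomorphism $\beta_W\colon\B\to A$. This homomorphism takes values in $B(H_W)\otimes\B$, as the matrices $\iota_W\otimes T$ are equivariant.

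For an intertwiner $t\colon W\to W'$ we have $(t\otimes\iota)(\iota_W\otimes T)=(\iota_{W'}\otimes T)(t\otimes\iota)$, that is, $t\beta_W(a)=\beta_{W'}(a)t$. Therefore, if we define $\rhd\colon\C[G]\times\B\to\B$ by requiring \eqref{ebeta} for the irreducible representations $U_s$, then \eqref{ebeta} holds for all $W$. Thus $\iota_W\otimes T=W\rhd T$. The conditions on morphisms in Lemma~\ref{ldict} now hold by the axioms of a strict tensor category, so $\rhd$ is a unital module structure satisfying \eqref{eyd} and \eqref{ebc}.

Finally, \eqref{eyd} says that $\gamma\beta_W=(\iota\otimes\beta_W)\alpha$ for the injective $*$-homomorphism
$$
\gamma\colon A\to C(G)\otimes A,\qquad\gamma(m\otimes b)=W_{21}^*(1\otimes m\otimes1)\alpha(b)_{13}W_{21}.
$$
By Lemma~\ref{lcont} the maps $\beta_W$ extend to $B$. The module structure then extends by continuity, and by Section~\ref{syd} it defines a continuous action of $\hat G$.
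\end{proof}

\subsection{The equivalence}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{tmain}]
By Proposition~\ref{pforward} we have a functor
$$
\YD(G)\to\Tens_0,\qquad B\mapsto\CC_B,\quad f\mapsto\iota\otimes f.
$$

It is essentially surjective. Indeed, by Theorem~\ref{trec} any object of $\Tens_0$ is isomorphic as a module category to some $\CC_B$, and Proposition~\ref{pback} applies to the tensor product transported to~$\CC_B$.

To see that it is fully faithful, take a morphism $\F\colon\CC_B\to\CC_{B'}$ in $\Tens_0$. It is a realization of $\CC_B$ in $B'$, so by Proposition~\ref{puniv} we have $\F=\iota\otimes f$ for a unique $*$-homomorphism $f\colon\B\to B'$. Since $\F$ maps equivariant columns to equivariant columns, $f$ is $G$-equivariant, and so by Lemma~\ref{lcont} it extends uniquely to $B$. The entries of the identity $\F(\iota_W\otimes T)=\iota_W\otimes\F(T)$ give $f(x\rhd a)=x\rhd f(a)$ for $a\in\B$, hence for $a\in B$. Thus $f$ is a morphism in $\YD(G)$.

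If $f$ is injective, then $\F=\iota\otimes f$ is faithful. If $\F$ is faithful, then $f$ is injective on $\CC_B(\un,\un)=B^G$, hence on $B$ by Lemma~\ref{lcont}. Finally, the entries of $\F$ span $f(\B)$. By Lemma~\ref{lfull} the functor $\F$ is full if and only if this space is dense in $B'$, that is, if and only if $f$ is surjective.
\end{proof}

After completion with respect to subobjects, $\CC_B$ is the tensor category described at the end of \cite[Section~2.2]{NY}, so the equivalence is the same as the one constructed there.

\begin{example}
For the forgetful fiber functor we have $\D(U,V)=B(H_U,H_V)$. In the proof of Theorem~\ref{trec} we then get $M_\un=L^2(G)$ and $\Phi(T)=V(T\otimes1)U^*$, with $C(G)$ acting by left multiplication. Hence $\Psi=(\iota\otimes\Delta)\Phi$ and $B\cong C(G)$. As $\Phi(\iota_W\otimes T)=W_{13}\Phi(T)_{23}W_{13}^*$, we have $\beta_W(a)=W(1\otimes a)W^*$. This is the adjoint action $x\rhd a=x_{(1)}aS(x_{(2)})$, in agreement with \cite[Section~3.1]{NY}.
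\end{example}

\end{document}
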